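\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\tP}{\tilde{\mathbb P}}
\newcommand{\tE}{\tilde{\mathbb E}}
\newcommand{\I}{\mathbf 1}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\U}{\mathcal U}
\newcommand{\T}{\mathcal T}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[L\'evy processes in Poissonian potentials]{Annealed and Quenched Asymptotics for L\'evy Processes in Poissonian Potentials without Symmetry or Scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

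\begin{abstract}
We find the annealed and quenched logarithmic asymptotics of the survival probability of a L\'evy process in a Poissonian potential, throughout the regime of subexponential decay. The process only needs bounded positive transition densities and a finite moment of some positive order. It need not be symmetric or have a scaling limit, and one pair of variational formulas covers light tailed, critical and heavy tailed potentials. As applications, we extend the Donsker--Varadhan law to non-symmetric strictly stable processes, and show that the quenched constant of a stable process depends on the dimension of its spectral measure. For an isotropic $\alpha$-stable process with drift and $\alpha\in(1,2)$, we obtain the new rate $t^p(\log t)^{1-p}$ with $p=(d-1+\alpha)/(d-1+2\alpha)$.
\end{abstract}

\maketitle

\section{Background and main results}\label{s1}

Let $Z=(Z_t,\Pp_x)$ be a L\'evy process on $\R^d$ with generator $L$, and let $\{\w_i\}$ be a Poisson point process of intensity $\rho>0$, with law $\Q$. Given a shape function $\varphi\ge0$, put $V^\w(x)=\sum_i\varphi(x-\w_i)$. We study the decay, as $t\to\infty$, of
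$$u^\w(t,x)=\Ee_x\Big[\exp\Big(-\int_0^tV^\w(Z_s)\,ds\Big)\Big],$$
the solution of the parabolic Anderson problem $\partial_tu=Lu-V^\w u$, $u(0,\cdot)=1$. The annealed question concerns $\Ee_\Q[u^\w(t,x)]$, and the quenched question concerns $\Q$-almost every $\w$. Our standing assumptions are the following.
\begin{itemize}
\item[(A1)] For each $t>0$, the law of $Z_t$ under $\Pp_0$ has a bounded, strictly positive density $p_t$.
\item[(A2)] The function $\varphi$ is continuous and not identically zero. For some $\gamma\in(0,1]$, we have $\Ee_0|Z_1|^\gamma<\infty$ and $\varphi(x)\le C(1+|x|)^{-d-\gamma}$.
\end{itemize}

We first review what is known. Donsker and Varadhan \cite{DV} proved that $-\log\Ee_\Q[u^\w(t,x)]\sim ct^{d/(d+\alpha)}$ when $Z$ is symmetric $\alpha$-stable and $\varphi(x)=o(|x|^{-d-\alpha})$. Pastur \cite{Pa} treated Brownian motion in heavier tailed potentials. \^Okura \cite{Ok1,Ok2,Ok3} extended these results to symmetric processes attracted to a stable law, and studied the critical decay of $\varphi$. Symmetric random walks with operator-stable limits were treated by Saloff-Coste and Zheng \cite{SZ}. All of these works use both symmetry and a scaling limit. The classical non-symmetric example is Brownian motion with drift, for which the decay is exponential \cite{EL,Sz2}.

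The quenched problem for Brownian motion was solved by Sznitman \cite{Sz} for compactly supported $\varphi$, and by Fukushima \cite{Fu2} for heavy tailed $\varphi$. The works closest to ours are those of Kaleta and Pietruska-Pa{\l}uba \cite{KP} and Wang \cite{W}, on symmetric jump processes attracted to a stable law. The first considers compactly supported $\varphi$, and the second allows polynomial decay. They obtain the limit when large jumps have stretched exponential or lighter tails. For heavier tails, including the isotropic stable case, their upper and lower constants differ.

Here we answer both questions with neither symmetry nor scaling. The answers involve two deterministic functions. For a bounded continuous $W$ and a Borel function $h:\R^d\to[0,\rho]$, let
$$\lambda(W)=-\lim_{s\to\infty}\frac1s\log\sup_x\Ee_x\big[e^{-\int_0^sW(Z_r)dr}\big],\qquad I(h)=\int_{\R^d}\Big(h\log\frac h\rho-h+\rho\Big)dx.$$
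The limit exists by submultiplicativity, and $I(h)$ is the entropy cost of lowering the Poisson intensity from $\rho$ to $h$. For $v>0$, define
\begin{align*}
\Lambda(v)&=\inf\{\lambda(\varphi*h):I(h)\le v\},\\
D(v)&=\min\big\{n\in\{1,2,\dots\}:\Pp_0(Z_n\notin A)\ge e^{-n}\text{ for all Borel sets $A$ with }|A|\le e^v\big\}.
\end{align*}
Thus $\Lambda(v)$ is the best decay rate in a clearing of cost $v$. Such clearings have spatial density about $e^{-v}$, and $v+D(v)$ will turn out to be the cost of reaching one. For $|\e|<1$, put
$$\sA(t)=\inf_{v>0}\{t\Lambda(v)+v\},\qquad \sB_\e(t)=\inf_{v>0}\{t\Lambda((1+\e)v)+v+D(v)\}.$$

\begin{theorem}\label{T1}
Assume {\rm(A1)} and {\rm(A2)}. Suppose that
\begin{equation}\label{e:sub}
\Ee_0\big[e^{\langle\xi,Z_1\rangle}\big]\in[1,\infty]\quad\text{for all }\xi\in\R^d.
\end{equation}
Then $\sA(t)$ and $\sB_\e(t)$ are $o(t)$, and the following hold.
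\begin{itemize}
\item[(i)] $-\log\Ee_\Q[u^\w(t,x)]\sim\sA(t)$ as $t\to\infty$.
\item[(ii)] $\Q$-almost surely, for every $x\in\R^d$, every $\e\in(0,1)$ and all sufficiently large $t$,
$$(1-\e)\sB_\e(t)\le-\log u^\w(t,x)\le(1+\e)\sB_{-\e}(t).$$
In particular, $-\log u^\w(t,x)\sim\sB_0(t)$ if either $\Lambda(v)$ or $v+D(v)$ is regularly varying.
\end{itemize}
If \eqref{e:sub} fails, then $\Ee_\Q[u^\w(t,x)]\le Ce^{-ct}$ for some $C,c>0$.
\end{theorem}

Condition \eqref{e:sub} holds for symmetric processes, for centered processes, and for processes with no finite exponential moment in any direction. So the theorem covers the light tailed, critical and heavy tailed settings of \cite{W}. When $D(v)\sim\kappa v$, it gives
\begin{equation}\label{e:rel}
\log u^\w(t,x)\sim(1+\kappa)\log\Ee_\Q\big[u^\w\big(t/(1+\kappa),x\big)\big]\qquad\Q\text{-a.s.},
\end{equation}
whatever the shape function is.

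We give two explicit applications. For an open set $O$ with exit time $\tau_O$, let $\lambda_1(O)=-\lim_s s^{-1}\log\sup_x\Pp_x(\tau_O>s)$. We call a measure on the unit sphere \emph{$m$-regular} if balls of radius $r\le1$ centered on its support have mass comparable to $r^m$.

\begin{theorem}\label{T2}
Let $Z$ be a strictly $\alpha$-stable process, $\alpha\in(0,2)$, which satisfies {\rm(A1)} and need not be symmetric. Let $\varphi(x)=o(|x|^{-d-\alpha})$, and set $\lambda_\alpha=\inf\{\lambda_1(O):O\text{ bounded and open},\,|\overline O|\le1\}$.
\begin{itemize}
\item[(i)] We have
$$\lim_{t\to\infty}\frac{\log\Ee_\Q[u^\w(t,x)]}{t^{d/(d+\alpha)}}=-c_*,\qquad c_*=\frac{d+\alpha}{\alpha}\Big(\frac{\alpha\lambda_\alpha}d\Big)^{d/(d+\alpha)}\rho^{\alpha/(d+\alpha)}.$$
\item[(ii)] If the spectral measure of $Z$ is $m$-regular, then $\Q$-almost surely, for all $x$,
$$\lim_{t\to\infty}\frac{\log u^\w(t,x)}{t^{d/(d+\alpha)}}=-\Big(1+\frac\alpha{1+m}\Big)^{\alpha/(d+\alpha)}c_*.$$
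Moreover, \eqref{e:rel} holds with $\kappa=\alpha/(1+m)$ for every $\varphi$ satisfying {\rm(A2)}.
\end{itemize}
\end{theorem}

In the isotropic case $m=d-1$. Combining \eqref{e:rel} with the known annealed limits then shows that both lower bounds in \cite[Theorem 1.1]{W} are the true limits, and that the quenched limit also exists for $\varphi(x)=1\wedge|x|^{-d-\alpha}$. For independent stable coordinates $m=0$, so that $\kappa=\alpha$ in every dimension.

\begin{theorem}\label{T3}
Let $Z_t=X_t+bte_1$, where $X$ is isotropic $\alpha$-stable with $\alpha\in(1,2)$, $b>0$ and $e_1=(1,0,\dots,0)$. Let $\varphi$ have compact support, and put $p=(d-1+\alpha)/(d-1+2\alpha)$. Then
$$-\log\Ee_\Q[u^\w(t,x)]\asymp t^p(\log t)^{1-p},$$
and \eqref{e:rel} holds with $\kappa=\alpha/d$. For $d=1$,
$$-\log\Ee_\Q[u^\w(t,x)]\sim\sqrt{2b\rho(\alpha-1)\,t\log t},\qquad-\log u^\w(t,x)\sim\sqrt{2b\rho(\alpha^2-1)\,t\log t}\quad\Q\text{-a.s.}$$
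\end{theorem}

So, in contrast to the Brownian case, no drift is strong enough to cause exponential decay. The rate is achieved by drifting along an empty tube and repeatedly jumping back to its entrance. We do not compute the constant in Theorem \ref{T3} for $d\ge2$, nor the exponential rate when \eqref{e:sub} fails.

The proof of Theorem \ref{T1} has three main parts.
\begin{itemize}
\item[(i)] Without a scaling limit there is no natural way to list the possible clearings. We let the path build its own clearing, by lowering the intensity around the places it has visited, and follow this with a supermartingale. The total error is bounded by the mass of a loop measure (see \cite{LJ} for this notion), which is small when $\varphi$ is replaced by $\varphi\wedge\delta$. This is related in spirit to the mean-field approximations in \cite{CD,El}.
\item[(ii)] We show that replacing $\varphi$ by $\varphi\wedge\delta$ does not affect $\Lambda$ asymptotically. As no Rayleigh--Ritz formula is available, we do so by permuting the increments of the path during its excursions from the clearing.
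\item[(iii)] As in \cite{Fu1,KP,W}, the quenched bounds are deduced from the probability of a good clearing. To keep sharp constants we cut the path at its very large steps. A separation of large jumps is also used in \cite{KMPW}, for symmetric processes in deterministic potentials.
\end{itemize}

Section \ref{s2} collects consequences of the assumptions. Theorem \ref{T1} is proved in Section \ref{s3}, and Theorems \ref{T2} and \ref{T3} in Section \ref{s4}. Part (ii) above is carried out in the appendix.

\section{Preliminaries}\label{s2}

We assume \eqref{e:sub} unless the contrary is stated. A \emph{cell} is a translate $\Delta$ of $\Delta_0=[-1/2,1/2)^d$ by a point of $\Z^d$, and $A^{+r}$ is the closed $r$-neighborhood of $A$. The letter $h$ always denotes a function with values in $[0,\rho]$. Put $M=\rho\|\varphi\|_1+1$. Positive constants $c,C$ may change from line to line.

\subsection{L\'evy processes}
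We use the continuous version $p_t=p_{t/2}*p_{t/2}$ of the density.

\begin{lemma}\label{L:levy}
For $s\ge1$ and $R>0$,
\begin{equation}\label{e:basic}
p_s\le Cs^{-1/2},\qquad\inf_{|x|\le s+\sqrt d}p_s(x)\ge e^{-Cs},\qquad\Pp_0\Big(\sup_{r\le s}|Z_r|>R\Big)\le CsR^{-\gamma}.
\end{equation}
Also $\sum_\Delta\sup_\Delta p_1<\infty$, and for all $K,r>0$,
\begin{equation}\label{e:har0}
p_1(x+w)\le C_{K,r}\sum_{n\ge1}e^{-Kn}p_n(x),\qquad x\in\R^d,\ |w|\le r.
\end{equation}
\end{lemma}

\begin{proof}
The characteristic function of $Z_1$ is integrable, and its modulus is at most $e^{-c(|\xi|^2\wedge1)}$. Fourier inversion gives the first bound. The second follows by chaining, since $p_r(x)$ is bounded below for $r\in[1/2,1]$ and bounded $x$. The third follows from $\Ee_0\sup_{r\le1}|Z_r|^\gamma<\infty$ \cite[Theorem 25.18]{Sa} and the subadditivity of $|\cdot|^\gamma$.

Write $Z=X+Y$, where $Y$ is the sum of the jumps of size greater than $1$. Then $X_{1/2}$ has a bounded density and all exponential moments. So the density of $X_1$ at $x$ is at most $C\Pp_0(|X_{1/2}|\ge|x|/2)\le C_Ae^{-A|x|}$ for any $A>0$. Consequently
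$$\sup_{|w|\le r}p_1(x+w)\le C\Ee_0e^{-A|x-Y_1|}\le C'\Ee_0e^{-A|x-Z_1|},$$
which gives the summability. By \eqref{e:basic}, $\sum_ne^{-Kn}p_n(x)\ge ce^{-A|x|}$ for some $A$. Convolving this inequality with $p_1$ gives \eqref{e:har0}.
\end{proof}

\subsection{Random potential}
By (A2), $V^\w$ is almost surely locally bounded, and $V^\w(0)$ has all exponential moments. For $\delta\in(0,\infty]$, let $\varphi_\delta=\varphi\wedge\delta$, and let $\Lambda_\delta$ be the function $\Lambda$ associated with $\varphi_\delta$. For $W=\varphi_\delta*h$, Jensen's inequality gives
\begin{equation}\label{e:vol}
I(W/\|\varphi_\delta\|_1)\le I(h),\quad\text{and hence}\quad|\{W\le\rho\|\varphi_\delta\|_1/2\}|\le CI(h).
\end{equation}

\begin{lemma}\label{L:prof}
For large $v$, we have $c_\delta v^{-2}\le\Lambda_\delta(v)\le\Lambda(v)$ and $cv\le D(v)<\infty$. Moreover, $\Lambda(v)\to0$ as $v\to\infty$.
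\end{lemma}

\begin{proof}
Let $I(h)\le v$ and $W=\varphi_\delta*h$. By \eqref{e:basic} and \eqref{e:vol}, $\Ee_xW(Z_r)\ge\rho\|\varphi_\delta\|_1/4$ for $r\ge Cv^2$. So the survival probability at time $Cv^2+1$ is uniformly bounded away from $1$, which gives the lower bound on $\Lambda_\delta$. The first estimate in \eqref{e:basic} shows that $D(v)<\infty$. The third, with $A$ a ball, gives $e^{-D(v)}\le CD(v)e^{-\gamma v/d}$.

The lower bound in Cram\'er's theorem holds without moment assumptions \cite[Corollary 6.1.6]{DZ}, and \eqref{e:sub} says that the rate function vanishes at $0$. So $\Pp_0(|Z_n|<\e n)\ge e^{-\e n}$ for large $n$. By \eqref{e:basic}, there are then $s$ and $R$ such that, from any point of $\Delta_0$, the process stays in $B(0,R)$ and is back in $\Delta_0$ at time $s$ with probability at least $e^{-C\e s}$. Taking $h=0$ on a much larger ball and $h=\rho$ elsewhere gives $\lambda(\varphi*h)\le(C+1)\e$.
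\end{proof}

It follows that $\sA$ and $\sB_\e$, which are concave, tend to infinity and are $o(t)$. Approximate minimizers $v$ in their definitions tend to infinity with $t$.

\subsection{Feynman--Kac semigroups}
For a continuous $U$ with $|U|\le M$, let $P_s^Uf(x)=\Ee_x[e^{-\int_0^sU(Z_r)dr}f(Z_s)]$. Its kernel $p_s^U(x,y)$, defined by means of bridges, satisfies the Chapman--Kolmogorov equation and lies between $e^{\pm Ms}p_s(y-x)$. By \eqref{e:har0}, for $|x-x'|\le r$ and $|y-y'|\le r$,
\begin{equation}\label{e:har}
p_1^U(x,y)\le C_r\sum_{n\ge1}e^{-n}p_n^U(x',y').
\end{equation}
We say that $f>0$ satisfies the \emph{Harnack inequality} if $f(x)\le C_rf(x')$ for $|x-x'|\le r$, with $C_r$ depending only on $r$, $Z$ and $M$.

\begin{lemma}\label{L:diag}
If $0\le W\le M$, then $p_s^W(y,y)\le C\min\{s^{-1/2},e^{-\lambda(W)s}\}$ for $s\ge1$. In particular, if $0<\theta\le(1-2\e)\lambda(W)$ with $\e\in(0,1/2)$, then
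\begin{equation}\label{e:diag}
p_s^{W-\theta}(y,y)\le Cs^{-\e/2}e^{-\e\theta s},\qquad s\ge1.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Delta\ni y$ and $m_s=\int_\Delta P_s^W\I_\Delta\,dx$. Since $p_1^W\ge c$ on $\Delta\times\Delta$, we have $P^W_{s+1}\I_\Delta\ge cm_s\I_\Delta$. Iteration gives $cm_s\le e^{-\lambda(W)s}$. Applying \eqref{e:har} at both ends and averaging over $\Delta\times\Delta$, we get $p^W_{s+2}(y,y)\le C\sum_{n,k\ge1}e^{-n-k}m_{s+n+k}$. This proves the exponential bound. The other bound is in \eqref{e:basic}, and \eqref{e:diag} follows by taking a weighted geometric mean of the two.
\end{proof}

\begin{lemma}\label{L:gs}
Let $W=\varphi_\delta*h$ with $I(h)<\infty$ and $\lambda:=\lambda(W)<\rho\|\varphi_\delta\|_1$. There are a function $g>0$ and a probability density $\mu$, both satisfying the Harnack inequality, such that
$$d\tP=e^{\lambda s-\int_0^sW(Z_r)dr}\,\frac{g(Z_s)}{g(Z_0)}\,d\Pp_\mu\quad\text{on }\sigma(Z_r:r\le s)$$
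defines a stationary Markov process. Moreover, $\tE\log(g(Z_s)/g(Z_0))=0$. Consequently $\int W\mu\,dx\le\lambda$, and the relative entropy of $\tP$ with respect to $\Pp_\mu$ on $[0,s]$ is at most $\lambda s$.
\end{lemma}

\begin{proof}
Put $k=\rho\|\varphi_\delta\|_1$. Since $\rho-h\in L^2$, we have $k-W\in C_0(\R^d)$. By Duhamel's formula and the Arzel\`a--Ascoli theorem, $P_1^W-e^{-k}P^0_1$ is compact on $C_0(\R^d)$. So the essential spectral radius of the positive operator $P_1^W$ is less than its spectral radius $e^{-\lambda}$. In this situation the operator and its adjoint have non-negative eigenvectors for $e^{-\lambda}$ \cite{Nu}.

Applying $\int_0^1e^{\lambda s}P_s^Wds$ and its adjoint makes them eigenvectors of the whole semigroup. They are strictly positive functions $g\in C_0$ and $g^*\in L^1$, and they satisfy the Harnack inequality by \eqref{e:har}. Take $\mu=gg^*$, normalized.

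The logarithm of $d\tP/d\Pp_\mu$ has $\tP$-integrable negative part, and hence so does $\log g(Z_s)-\log g(Z_0)$. If $\log g$ is truncated at $\pm n$, the positive and negative parts of this difference have equal means by stationarity. Monotone convergence removes the truncation. The relative entropy therefore equals $s(\lambda-\int W\mu\,dx)$, and it is non-negative.
\end{proof}

\section{General bounds for the asymptotics of $u^\w(t,x)$}\label{s3}

We first estimate how much a particle gains when a deterministic potential is lowered. We then bound the probability of a good clearing from both sides, and finally prove Theorem \ref{T1}.

\subsection{Lowering a potential}
When $|U|\le M$ and $\lambda(U)>0$, set
$$G^U=\int_0^\infty P_s^U\,ds,\qquad\psi_U=G^U1,\qquad\Gamma_U(y)=\int_1^\infty p_s^U(y,y)\,ds.$$
Then $\psi_U$ is bounded, $\psi_U\ge1/M$, and $P_s^U\psi_U\le\psi_U$. Since $\psi_U\le e^M+P_1^U\psi_U$, \eqref{e:har} shows that $\psi_U$ satisfies the Harnack inequality.

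\begin{lemma}\label{L:low}
Let $U_1\le U_0$ be two such potentials with $F=U_0-U_1\in L^1$, and put $U_\tau=U_0-\tau F$. Then, for all $x$,
$$\log\frac{\psi_{U_1}(x)}{\psi_{U_0}(x)}\le\|F\|_\infty+C\|F\|_1+C\int_0^1\!\!\int F\,\Gamma_{U_\tau}\,dy\,d\tau,$$
where $C$ depends only on $Z$ and $M$. Furthermore,
\begin{equation}\label{e:loop}
\int_0^1\!\!\int F\,\Gamma_{U_\tau}\,dy\,d\tau=\int_1^\infty\frac{ds}s\int\big(p_s^{U_1}(y,y)-p_s^{U_0}(y,y)\big)\,dy.
\end{equation}
\end{lemma}

\begin{proof}
We drop $U=U_\tau$ from the notation for $G$, $\psi$ and $\Gamma$. Let $B$ be the closed unit cube centered at $y$. By \eqref{e:har},
$$\int_1^\infty p^U_s(x,y)\,ds\le CG\I_B(x),\qquad\sup_BG\I_B\le C(1+\Gamma(y)).$$
Let $\sigma$ be the entrance time of $B$, and let $q(x)=\Ee_x[e^{-\int_0^\sigma U(Z_r)dr};\sigma<\infty]$. The strong Markov property and the Harnack inequality give $G\I_B(x)\le q(x)\sup_BG\I_B$ and $\psi(x)\ge cq(x)\psi(y)$. Therefore
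$$\psi(y)\int_1^\infty p^U_s(x,y)\,ds\le C\psi(x)(1+\Gamma(y)).$$
Using $P^U_s\psi\le\psi$ for $s\le1$, we obtain
$$G(F\psi)\le\psi\Big(\|F\|_\infty+C\int F(1+\Gamma)\,dy\Big).$$
The resolvent identity gives $\partial_\tau\psi=G(F\psi)$, and the first assertion follows.

For the second, note that $\partial_\tau p^U_s(y,y)=\int_0^s\int p^U_r(y,z)F(z)p^U_{s-r}(z,y)\,dz\,dr$. The integral of this expression over $y$ equals $s\int F(z)p^U_s(z,z)\,dz$.
\end{proof}

The first consequence replaces the $L^2$ bound available in the symmetric case.

\begin{lemma}\label{L:pre}
Fix $\delta\in(0,\infty]$, $a\in(0,1]$ and $\e\in(0,1/4)$. Let $\theta=\theta(v)\ge v^{-3}$ tend to $0$ as $v\to\infty$. Then
$$\psi_{W-\theta}\le e^{o(v)}\quad\text{and}\quad P_s^W1\le e^{-\theta s+o(v)},$$
uniformly in $s\ge0$ and in $W=a\varphi_\delta*h$ with $I(h)\le2v$ and $\theta\le(1-2\e)\lambda(W)$.
\end{lemma}

\begin{proof}
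Apply Lemma \ref{L:low} with $U_1=W-\theta$ and $F=(2\theta-W)_+$. Then $U_0\ge\theta$, so $\psi_{U_0}\le1/\theta$. By \eqref{e:vol}, $\|F\|_1\le C\theta v$ for large $v$. By \eqref{e:diag}, $\Gamma_{U_\tau}\le\Gamma_{U_1}\le C_\e\theta^{\e/2-1}$. Hence $\log\psi_{U_1}\le\log(1/\theta)+C_\e\theta^{\e/2}v=o(v)$. Finally, $P_s^{U_1}1\le MP_s^{U_1}\psi_{U_1}\le M\psi_{U_1}$.
\end{proof}

The second consequence says that, for small $\delta$, the gain from removing intensity is a small multiple of the amount removed.

\begin{lemma}\label{L:phi}
Fix $\e\in(0,1/4)$. There are numbers $\eta_\delta$, tending to $0$ as $\delta\to0$, with the following property. Let $0<\theta\le\rho\|\varphi_\delta\|_1/8$ and $U_h=(1-\e)\varphi_\delta*h-\theta$. On the set of $h$ with $\rho-h\in L^1$ and $\theta\le(1-3\e)\lambda(\varphi_\delta*h)$, there is a functional $\Phi$ such that
$$0\le\Phi(h)\le\eta_\delta\|\rho-h\|_1,\qquad e^{-\Phi(h')}\psi_{U_{h'}}\le e^{-\Phi(h)}\psi_{U_h}\quad\text{whenever }h'\le h.$$
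\end{lemma}

\begin{proof}
Jensen's inequality gives $\lambda((1-\e)W)\ge(1-\e)\lambda(W)$, so \eqref{e:diag} applies to $U_h$. Define
$$\Phi(h)=(\delta+C\|\varphi_\delta\|_1)\|\rho-h\|_1+C\int_1^\infty\frac{\ell(s)}s\,ds,\qquad\ell(s)=\int\big(p_s^{U_h}-p_s^{U_\rho}\big)(y,y)\,dy.$$
The required monotonicity is Lemma \ref{L:low}. It remains to bound $\ell(s)$.

Write $U_h=k(1-f)-\theta$ with $k=(1-\e)\rho\|\varphi_\delta\|_1$. Then $\theta\le k/4$, $0\le f\le1$ and $\|f\|_1=\|\rho-h\|_1/\rho$. Consider a loop of duration $s$ on which $f$ has time average $\bar f$. Its weights for $U_h$ and $U_\rho$ differ by $e^{-\int U_h}(1-e^{-ks\bar f})$. This is at most $(ks\wedge2)\bar fe^{-\int U_h}$ if $\bar f\ge1/2$, and at most $kse^{-ks/4}\bar f$ otherwise. Integrating over loops as in the proof of \eqref{e:loop}, we get
$$\ell(s)\le\int f(y)\Big[(ks\wedge2)p_s^{U_h}(y,y)+kse^{-ks/4}p_s(0)\Big]dy\le C(ks\wedge1)s^{-\e/2}\|f\|_1.$$
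So $\int_1^\infty s^{-1}\ell(s)\,ds\le C_\e k^{\e/2}\|f\|_1$, and $k\to0$ as $\delta\to0$.
\end{proof}

The next statement allows us to choose $\delta$ as small as we like. It is proved in the appendix.

\begin{proposition}\label{P:trunc}
For all $\delta,\e>0$, we have $\Lambda((1+\e)v)\le(1+\e)\Lambda_\delta(v)$ when $v$ is large enough.
\end{proposition}

\subsection{Estimates for the probability of a clearing}

\subsubsection{\bf Upper bound}

\begin{proposition}\label{P:up}
Let $\e,\eta\in(0,1)$ and $\theta=(1-\e)\Lambda((1+\e)v)$. For all large $v$, there is an integer $1\le T\le\eta v/\theta$ such that
$$\Q\Big(\sup_{x\in\Delta_0}u^\w(T,x)>e^{-\theta T}\Big)\le e^{-v}.$$
\end{proposition}

\begin{proof}
We work with a small $\e$ and a much smaller $\eta$, and adjust the parameters at the end. Choose an integer $J$ with $J^{-1}\sum_{i<J}(i/(i+1))^2\ge1-\e$, and then $\delta$ with $J^2\eta_\delta\le\e$. Put $\theta_0=\Lambda_\delta(v)$ and $T=\lfloor\eta v/\theta_0\rfloor$. Let $\hat Z$ be the process which, on each interval $[kT,(k+1)T)$, is an independent copy of $Z$ started from $0$. Its expectation is denoted by $\Ee$.

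\emph{Step 1: a clearing built by the path.} For $b\in(0,1]$, define
$$h_s^b(y)=\rho\exp\Big(-\frac1b\int_0^s\varphi_\delta(\hat Z_r-y)\,dr\Big),\qquad H_s^b=b\|\rho-h_s^b\|_1,\qquad H_s=H_s^1.$$
Differentiation gives
\begin{equation}\label{e:der}
\partial_sH_s^b=\varphi_\delta*h_s^b(\hat Z_s),\qquad\partial_bH_s^b=I(h_s^b).
\end{equation}
At $h=\rho e^{-x}$, the integrand of $I$ equals $\rho\int_0^xye^{-y}dy$. This increases with $x$, while its quotient by $x^2$ decreases. So $I(h_s^b)$ increases continuously in $s$, decreases in $b$, and satisfies $I(h_s^{b'})\ge(b/b')^2I(h_s^b)$ for $b'\ge b$.

Let $\sigma_0=0$ and $\sigma_j=\inf\{s:I(h_s^{j/J})\ge v\}$ for $1\le j\le J$. These stopping times increase with $j$. Put $h_s=h_s^{j/J}$ for $\sigma_{j-1}\le s<\sigma_j$, so that $I(h_s)\le v$, and let $K_s=\int_0^s\varphi_\delta*h_r(\hat Z_r)\,dr$. By \eqref{e:der}, for $\sigma_{j-1}\le s\le\sigma_j$,
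$$K_s=H_s^{j/J}-\sum_{1\le i<j}\big(H_{\sigma_i}^{(i+1)/J}-H_{\sigma_i}^{i/J}\big)\le H_s-\frac vJ\sum_{1\le i<j}\Big(\frac i{i+1}\Big)^2.$$
In particular,
\begin{equation}\label{e:HK}
H_s-K_s\ge0\ \text{ for }s\le\sigma_J,\qquad H_{\sigma_J}-K_{\sigma_J}\ge(1-\e)v\ \text{ if }\sigma_J<\infty.
\end{equation}

\emph{Step 2: a supermartingale.} Take $U_h$ and $\Phi$ from Lemma \ref{L:phi}, with $(1-3\e)\theta_0$ in the role of $\theta$. By Lemma \ref{L:pre}, there is $\Theta=e^{o(v)}$ such that $1\le M\psi_{U_h}\le\Theta$ whenever $I(h)\le v$. Consider
$$N_s=\exp\Big(-\int_0^sU_{h_r}(\hat Z_r)\,dr-\Phi(h_s)\Big)\psi_{U_{h_s}}(\hat Z_s).$$
Between consecutive times of the form $\sigma_j$ or $kT$, this is a supermartingale. To see this, update $h_s$ only on a fine grid of times. While $h$ is frozen, we use $P_r^U\psi_U\le\psi_U$. At an update, $h$ decreases, and so $e^{-\Phi(h)}\psi_{U_h}$ decreases pointwise. We can let the mesh tend to $0$, because $s\mapsto\varphi_\delta*h_s^b$ is Lipschitz in the supremum norm with a deterministic constant.

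At a time $kT$, $N$ is multiplied by at most $\Theta$. At $\sigma_j$, it is multiplied by at most $\Theta\exp\Phi(h_{\sigma_j}^{j/J})$. Let $\sigma=\sigma_J\wedge nT$ for an integer $n$. Then
$$\sum_{j=1}^J\Phi\big(h^{j/J}_{\sigma_j\wedge\sigma}\big)\le J^2\eta_\delta H_\sigma\le\e H_\sigma.$$
Dividing $N$ by the factors just listed and stopping at $\sigma$, we find that
$$\Ee\exp\big((1-3\e)\theta_0\sigma-(1-\e)K_\sigma-\e H_\sigma-(J+1+\sigma/T)\log\Theta\big)\le1.$$
For large $v$, $T^{-1}\log\Theta\le\e\theta_0$. With $\theta_1=(1-5\e)\theta_0$, it now follows from \eqref{e:HK} that
\begin{equation}\label{e:key}
\Ee\big[e^{\theta_1\sigma-H_\sigma}\big]\le e^{o(v)}\big(e^{-(1-\e)^2v}+e^{-\e\theta_0nT}\big).
\end{equation}

\emph{Step 3: the random potential.} If $u^\w(T,0)>e^{-\theta_1T}$, then $k\mapsto\exp(\theta_1kT-\int_0^{kT}V^\w(\hat Z_r)\,dr)$ is a submartingale. Optional stopping at $k=\lceil\sigma/T\rceil\le n$ gives
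$$1\le e^{\theta_1T}\,\Ee\exp\Big(\theta_1\sigma-\int_0^\sigma V^\w(\hat Z_r)\,dr\Big).$$
The time $\sigma$ does not depend on $\w$, and $\Ee_\Q\exp(-\int_0^\sigma V^\w(\hat Z_r)dr)\le e^{-H_\sigma}$ by the exponential formula for Poisson processes. Integrating over $\w$, using \eqref{e:key} and letting $n\to\infty$, we get
$$\Q\big(u^\w(T,0)>e^{-\theta_1T}\big)\le e^{-(1-3\e)v}.$$

Next let $R=Ce^{\eta v/\gamma}$ with $C$ large. For $x\in\Delta_0$, the Markov property and \eqref{e:basic} give
$$u^\w(T+1,x)\le2e^{-\theta_1T}+C\big|\{y\in B(0,R):u^\w(T,y)>e^{-\theta_1T}\}\big|.$$
By Markov's inequality, for small $\eta$ and outside an event of probability $e^{-(1-4\e)v}$, the right side is at most $3e^{-\theta_1T}\le e^{-(1-6\e)\theta_0(T+1)}$. Proposition \ref{P:trunc} gives $\theta_0\ge(1-\e)\Lambda((1+\e)v)$. This proves the assertion with $((1-4\e)v,7\e,2\eta,T+1)$ in place of $(v,\e,\eta,T)$.
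\end{proof}

\subsubsection{\bf Lower bound}
Here we change the Poisson intensity, as in \cite{Fu2}.

\begin{proposition}\label{P:low}
Let $\e\in(0,1)$ and $R=e^{\e v/(2d)}$. For all large $v$, there are events $\mathcal E$ and $\mathcal E'$ with $\Q(\mathcal E)\ge e^{-(1+\e)v}$ and $\Q(\mathcal E')\le e^{-3v}$, such that $\mathcal E$ depends only on the points in $B(0,2R)$, and on $\mathcal E\setminus\mathcal E'$,
$$u^\w(t,0)\ge\exp\big(-(1+\e)t\Lambda(v)-\e v\big)\quad\text{for all }t\ge0.$$
\end{proposition}

\begin{proof}
Put $\zeta=\e/10$ and $\eta=\gamma\e/(6d)$. Choose $h$ with $I(h)\le v$ such that $W=\varphi*h$ satisfies $\lambda:=\lambda(W)\le(1+\zeta)\Lambda(v)$. Let $\tP$ and $\mu$ be as in Lemma \ref{L:gs}. Since $\int W\mu\,dx\le\lambda\to0$, \eqref{e:vol} shows that $\mu\ge c/v$ somewhere. After a translation, the Harnack inequality gives $\mu(\Delta_0)\ge c/v$.

We first find a suitable return time. Let $m_n=\int_{\Delta_0}P_n^W\I_{\Delta_0}\,dx$ and $N=\lfloor\eta v/\lambda\rfloor$. By stationarity and the Harnack inequality,
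$$N^2\mu(\Delta_0)^2\le\tE\Big(\sum_{0\le n<N}\I_{\Delta_0}(Z_n)\Big)^2\le CN\mu(\Delta_0)\sum_{0\le n<N}e^{\lambda n}m_n.$$
So the last sum is at least $c\eta/\lambda$. For fixed $A$, its terms with $n\le A/\lambda$ contribute $O(\lambda^{-1/2})$ by \eqref{e:basic}. The remaining terms with $m_n<e^{-(1+\zeta)\lambda n}$ contribute at most $2e^{-\zeta A}/(\zeta\lambda)$. Thus, for any large fixed $A$ and all large $v$, there is $n$ with
$$A\le\lambda n\le\eta v,\qquad m_n\ge e^{-(1+\zeta)\lambda n}.$$
For a potential $U\ge0$, let
$$m(U)=\int_{\Delta_0}\Ee_x\Big[e^{-\int_0^nU(Z_r)dr};\,Z_n\in\Delta_0,\ \sup_{r\le n}|Z_r|<R\Big]dx.$$
By \eqref{e:basic}, $m(W)\ge m_n-CNe^{-3\eta v}\ge m_n/2$.

There are constants $R_1$ and $c_1\in(0,1)$ such that the process killed outside $B(0,R_1)$ has time-one density at least $c_1$ on $\Delta_0\times\Delta_0$. Indeed, splitting at time $1/2$ and reversing time shows that the density lost by killing is at most $C\|p_{1/2}\|_\infty R_1^{-\gamma}$.

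Let $V_0$ be the potential generated by the points in $B(0,2R)$, and set
$$Y=-\log(c_1m(V_0))+\sup_{B(0,R_1)}V_0\ge0,\qquad\mathcal E=\{Y\le(1+4\zeta)\lambda n\}.$$
Let $\Q_h$ be the Poisson law of intensity $h$ on $B(0,2R)$. The functional $\log m$ is convex and decreasing, and $\Ee_{\Q_h}V_0\le W$. Hence $\Ee_{\Q_h}Y\le-\log m(W)+C\le(1+2\zeta)\lambda n$ when $A$ is large, and so $\Q_h(\mathcal E)\ge\zeta$. Under $\Q_h$, the variable $\log(d\Q_h/d\Q)$ has mean at most $v$ and variance at most $\int h\log^2(h/\rho)\,dx\le2v$. Chebyshev's inequality then yields $\Q(\mathcal E)\ge e^{-(1+\e)v}$.

On $B(0,R)$, we have $V^\w-V_0\le C\xi$, where $\xi=\sum_{|\w_i|\ge2R}|\w_i|^{-d-\gamma}$. Since $\Ee_\Q e^{R^\gamma\xi}\le C$, the event $\mathcal E'=\{C\xi>\zeta\lambda\}$ has probability at most $e^{-3v}$. On $\mathcal E\setminus\mathcal E'$, the paths of duration $n+1$ from any point of $\Delta_0$ back to $\Delta_0$ have total weight at least $e^{-(1+5\zeta)\lambda(n+1)}$. Iteration gives $u^\w(t,0)\ge e^{-(1+5\zeta)\lambda(t+n+1)}$, which implies the assertion.
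\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Fix a small $\e>0$. For a given $v$, put
$$R=e^{\e v/(4d)},\qquad\pi(dz)=p_1(z)\I_{\{|z|>R\}}\,dz,\qquad a=\pi(\R^d)\le CR^{-\gamma}.$$
An increment $Z_{n+1}-Z_n$ is called \emph{big} if its norm exceeds $R$. The next lemma connects the big increments with the function $D$.

\begin{lemma}\label{L:cover}
Let $v$ and $s$ be large, and let $n$ be an integer with $2\le n\le s$ and $a^{n/2}\le e^{-s}$. If $\Pp_0(Z_n\notin A)\le e^{-s}$, then there is a set $B$ such that
$$\pi^{*k}(B^c)\le e^{-(1-2\e)s}a^{\e k}\quad(k\ge0),\qquad|B^{+\ell}|\le C|A|(\ell v/n)^d\quad(\ell\ge nR).$$
\end{lemma}

\begin{proof}
Let $n'=\lceil n/v\rceil\le n/2$. Let $B_0$ be the set of $y$ such that $A$ fills at least half of the ball $B(y,n')$, and put $B=B_0^{+nR}$. A maximal $2n'$-separated subset of $B_0$ has at most $C|A|/n'^d$ points. This gives the volume bound.

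By \eqref{e:basic}, $\Pp_0(Z_n\notin A)\ge e^{-Cn'}\Pp_0(Z_{n-n'}\notin B_0)$. For $k\le n-n'$, requiring that exactly the first $k$ increments be big shows that the last probability is at least $(1-a)^n\pi^{*k}(B^c)$. For $k>n-n'$, we have $\pi^{*k}(\R^d)=a^k\le e^{-s}$. In both cases $\pi^{*k}(B^c)\le e^{-(1-\e)s}$. Now take the weighted geometric mean with the bound $a^k$.
\end{proof}

\subsubsection{\bf Upper bounds for $u^\w(t,x)$}
By monotonicity, we may assume that $t$ is an integer. Apply Proposition \ref{P:up} at the levels $v_j=(1+\e)^j$, with a small $\eta$. This gives $\theta_j=(1-\e)\Lambda(v_{j+1})$ and integers $T_j$. Let $\T_j$ be the union of the cells on which $\sup u^\w(T_j,\cdot)>e^{-\theta_jT_j}$. Each cell belongs to $\T_j$ with probability at most $e^{-v_j}$, and so almost surely belongs to only finitely many $\T_j$. By the Markov property at multiples of $T_j$,
\begin{equation}\label{e:avoid}
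\sup_y\Ee_y\Big[e^{-\int_0^nV^\w(Z_r)dr};\,Z_0,\dots,Z_n\notin\T_j\Big]\le e^{\eta v_j-\theta_jn}.
\end{equation}
Let $u_j$ be the contribution to $u^\w(t,x)$ of the paths for which $\{Z_0,\dots,Z_t\}$ meets $\T_j$ but not $\T_{j+1}$. For every large $j_0$,
\begin{equation}\label{e:sum}
u^\w(t,x)\le e^{\eta v_{j_0}-\theta_{j_0}t}+\sum_{j\ge j_0}u_j.
\end{equation}
The first term decays exponentially in $t$ and is negligible.

Fix a large $j$, write $v=v_j$ and $\theta=\theta_{j+1}$, and let $|x|\le v$. If the path first visits $\T_j$ after exactly $k$ big increments, then their sum lies in $\T_j^{+\ell}$ for any $\ell\ge tR+v$. Fix the times and values of these $k$ increments, and apply \eqref{e:avoid} at level $j+1$ to the remaining $k+1$ stretches, starting with the last. Summing over the lengths of the stretches gives
\begin{equation}\label{e:uj}
u_j\le e^{-(1-\e)\theta t}\sum_{k\ge0}\Theta^{k+1}\pi^{*k}(\T_j^{+\ell}),\qquad\Theta=\frac{e^{2\eta v+\theta}}{1-e^{-\e\theta}}\le e^{3\eta v}.
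\end{equation}
We choose $\eta\le\e/3$ so small that $\Theta a^\e\le1/2$ for large $v$. Note also that
\begin{equation}\label{e:prob}
\Q(y\in\T_j^{+\ell})\le C\ell^de^{-v},\qquad y\in\R^d.
\end{equation}

\emph{The annealed bound.} If $v\le\e\theta t$, then \eqref{e:avoid} gives $u_j\le e^{-(1-2\e)(\theta t+v)}$. Otherwise $t\le v^4$ by Lemma \ref{L:prof}. Then \eqref{e:uj} and \eqref{e:prob}, with $\ell=2v^4R$, give the same bound for $\Ee_\Q u_j$. Since $\theta t+v\ge(1-2\e)\sA(t)$ and $\sum_je^{-\e v_j}<\infty$, \eqref{e:sum} yields $\Ee_\Q[u^\w(t,x)]\le Ce^{-(1-5\e)\sA(t)}$.

\emph{The quenched bound.} Put $s=D((1-\e)v)-1$ and $\ell=2sv^4R$. By the definition of $D$, Lemma \ref{L:cover} applies with $n=s$ and some $A$ with $|A|\le e^{(1-\e)v}$. The resulting set satisfies $|B^{+2\ell}|\le e^{(1-\e/2)v}$. Hence $\T_j^{+\ell}$ meets $B$ with probability at most $e^{-\e v/2}$. Also, by \eqref{e:prob},
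$$\Ee_\Q\sum_k\Theta^{k+1}\pi^{*k}(\T_j^{+\ell}\setminus B)\le C\Theta\ell^de^{-v}e^{-(1-2\e)s}\le e^{-(1-3\e)(v+s)}.$$
By Markov's inequality and the Borel--Cantelli lemma, almost surely the sum in \eqref{e:uj} is at most $e^{-(1-4\e)(v+s)}$ for all large $j$. This statement does not involve $t$.

If $v+s>\e\theta t$, then $t\le sv^4$, so \eqref{e:uj} applies with our $\ell$. Otherwise we use \eqref{e:avoid}. In both cases,
$$u_j\le e^{-(1-4\e)(\theta t+v+s)},\qquad\theta t+v+s\ge(1-\e)\sB_{4\e}(t)-1.$$
Summing in \eqref{e:sum}, with $j_0$ depending on $\w$ and $x$, gives $u^\w(t,x)\le C(\w,x)e^{-(1-6\e)\sB_{4\e}(t)}$.

\subsubsection{\bf Lower bounds for $u^\w(t,x)$}
The annealed lower bound follows from Proposition \ref{P:low} by optimizing over $v$. This completes the proof of (i).

For the quenched bound, let $v$ be a large integer. Put $D=D((1+4\e)v)$, $s=(1+4\e)D$ and $n=\lceil Ks/v\rceil$. The constant $K=K(\e)$ is chosen so large that $n\ge2$ and $a^{n/2}\le e^{-s}$. For large $v$, we also have $n\le D$. We claim that
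\begin{equation}\label{e:disp}
\Pp_0(Z_n\notin A)>e^{-s}\quad\text{whenever }|A|\le e^{(1+3\e)v}.
\end{equation}
Otherwise Lemma \ref{L:cover} would give a set $B$ with $|B^{+DR}|\le e^{(1+4\e)v}$ and
$$\Pp_0(Z_D\notin B^{+DR})\le\sum_k\binom Dk\pi^{*k}(B^c)\le e^{-(1-2\e)s}(1+a^\e)^D<e^{-D},$$
contrary to the definition of $D$.

Choose $b>0$ with $|\{p_n>b\}|\le e^{(1+3\e)v}\le|\{p_n\ge b\}|$, and put $w=p_n\wedge b$. By \eqref{e:disp},
$$\|w\|_1\ge\max\{e^{-s},\,be^{(1+3\e)v}\}.$$
Let $\mathcal E_y$ and $\mathcal E_y'$ be the events of Proposition \ref{P:low} translated to $y$, and let $q=\Q(\mathcal E)$. The variable $\int w(y)\I_{\mathcal E_y}\,dy$ has mean $q\|w\|_1$. By the finite range of dependence, its variance is at most $Ce^{\e v/2}bq\|w\|_1$. So it exceeds $q\|w\|_1/2$, except with probability $e^{-\e v}$.

Call a path on $[0,n]$ \emph{bad} if $\int_0^nV^\w(Z_r)\,dr>\e s$ or $\mathcal E'_{Z_n}$ occurs. We have $\e s/n\ge\e v/(2K)$, and $V^\w(0)$ has all exponential moments. By Jensen's inequality, a fixed path is therefore bad with probability at most $2e^{-3v}$. Under the measure $(w/p_n)(Z_n)\,d\Pp_0\le d\Pp_0$, the bad paths thus have mass at most $q\|w\|_1/4$, except with probability $8e^{-3v}/q$.

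Both exceptional probabilities are summable in $v$. Hence, almost surely, for all large integers $v$ and all $t\ge0$,
$$u^\w(t,0)\ge u^\w(t+n,0)\ge\tfrac14\exp\big(-(1+\e)t\Lambda(v)-(1+2\e)v-(1+\e)s\big).$$
By translation invariance and Fubini's theorem, this holds at almost every starting point. It therefore holds with a common threshold for $v$ on a set of positive measure. One step of unit length extends it to every $x$, up to a factor $c(\w,x)>0$. Optimizing over $v$ gives $-\log u^\w(t,x)\le(1+7\e)\sB_{-5\e}(t)$ for large $t$.

Letting $\e\to0$ along a sequence proves the two-sided bound in (ii). Under either regular variation assumption, $\sB_{\pm\e}(t)/\sB_0(t)=1+O(\e)$ for large $t$, which gives the last statement of (ii).

\subsubsection{\bf The exponential regime}
Suppose that \eqref{e:sub} fails, so that $\Ee_0e^{-\langle\xi,Z_1\rangle}<1$ for some $\xi$. Let $\tau_0=0$, and let $\tau_{k+1}$ be the first integer $n>\tau_k$ with $\langle\xi,Z_n-Z_{\tau_k}\rangle>2|\xi|$. Then $\tau_1$ has an exponential moment. Fix $y_0$ with $\varphi(y_0)>0$, and put
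$$\zeta_k=\rho\int_{B(Z_{\tau_k}-y_0,1)}\Big(1-\exp\Big(-\int_{\tau_k}^{\tau_k+1}\varphi(Z_r-y)\,dr\Big)\Big)dy>0.$$
These balls are disjoint, and the pairs $(\tau_{k+1}-\tau_k,\zeta_k)$ are independent and identically distributed. By the exponential formula,
$$\Ee_\Q[u^\w(t,0)]\le\sum_{k\ge0}\Ee_0\big[e^{-\zeta_0-\dots-\zeta_{k-1}};\tau_k\le t<\tau_{k+1}\big]\le e^{-ct}\,\Ee_0[e^{c\tau_1}]\sum_{k\ge0}\big(\Ee_0e^{c\tau_1-\zeta_0}\big)^k.$$
The series converges for small $c>0$. This completes the proof of Theorem \ref{T1}.\qed

\section{Examples}\label{s4}

By Theorem \ref{T1}, it remains to compute $\Lambda$ and $D$.

\subsection{Strictly stable processes}

\begin{proof}[Proof of Theorem $\ref{T2}$]
Condition \eqref{e:sub} holds because $\Pp_0(\langle\xi,Z_t\rangle\ge0)$ is positive and independent of $t$. By (A1), $0<\lambda_\alpha<\infty$.

(i) It suffices to show that $\Lambda(v)\sim\lambda_\alpha(\rho/v)^{\alpha/d}$. Let $O$ be admissible in the definition of $\lambda_\alpha$. Take $h=0$ on the dilated set $R\,O^{+\e}$ and $h=\rho$ elsewhere. Then $I(h)=\rho R^d|O^{+\e}|$, and $\varphi*h=o(R^{-\alpha})$ on $R\,O$. By scaling, this gives the upper bound for $\Lambda$.

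For the lower bound, put $R=(v/\rho)^{1/d}$ and $\lambda=\liminf R^\alpha\Lambda(v)$. Choose $W=\varphi*h$ with $I(h)\le v$ and $R^\alpha\lambda(W)\to\lambda$ along a sequence, and fix an integer $s\ge3$. By submultiplicativity, $\sup P_r^W1\ge e^{-r\lambda(W)}$ for every $r$. So, after a translation, $f_R(y)=W(Ry)/\|\varphi\|_1$ satisfies
$$\Ee_0\exp\Big(-R^\alpha\|\varphi\|_1\int_0^sf_R(Z_r)\,dr\Big)\ge\tfrac12e^{-\lambda s}.$$
Also $I(f_R)\le\rho$ by \eqref{e:vol}. Along a subsequence, $f_R\to f$ in the weak-$*$ topology of $L^\infty$. Then $I(f)\le\rho$, so $E=\{f=0\}$ has measure at most $1$. Since $P^0_r(f_R-f)\to0$ pointwise for $r>0$, the Markov property shows that $\int_0^s(f_R-f)(Z_r)\,dr\to0$ in $L^2(\Pp_0)$. Hence, with probability at least $e^{-\lambda s}/2$, the time spent outside $E$ before $s$ is zero.

Consider the open set
$$O=\Big\{x:\sup_{r>0}\frac1r\int_0^r\Pp_x(Z_u\in E)\,du>1-\e\Big\}.$$
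Hopf's maximal ergodic inequality gives $|O|\le1/(1-\e)$. By Blumenthal's zero-one law, the process started outside $O$ immediately spends positive time outside $E$. So $\Pp_0(\tau_O\ge s)\ge e^{-\lambda s}/2$ by the strong Markov property. By quasi-left continuity, there is an open set $O'$ with compact closure in $O$ such that $\Pp_0(\tau_{O'}>s-1)\ge e^{-\lambda s}/4$.

Let $K$ be the time-one operator on $L^2(O')$ of the killed process. Its Hilbert--Schmidt norm is bounded independently of $s$. Its eigenfunctions with non-zero eigenvalues are bounded, so by scaling its spectral radius is at most $r_0=\exp(-(1-\e)^{\alpha/d}\lambda_\alpha)$. Carleman's inequality \cite[Theorem XI.6.27]{DS} bounds $\|(z-K)^{-1}\|$ in terms of $|z|$, the Hilbert--Schmidt norm and the distance from $z$ to the spectrum. Cauchy's formula on $|z|=e^\e r_0$ then gives
$$\tfrac14e^{-\lambda s}\le C\|K^{s-2}\|\le C_\e(e^\e r_0)^s.$$
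Letting $s\to\infty$ and then $\e\to0$, we get $\lambda\ge\lambda_\alpha$.

(ii) It suffices to show that $D(v)\sim\kappa v$ with $\kappa=\alpha/(1+m)$. Let $\nu$ be the L\'evy measure. For $R\ge1$, its restriction to $\{R\le|z|<2R\}$ has mass $cR^{-\alpha}$. It charges at most $CR^{1+m}$ cells, each with mass at most $CR^{-1-m-\alpha}$.

With probability at least $cR^{-\alpha}$, exactly one jump of this size occurs during $[0,1]$. Given this event, $Z_n$ has density at most $CR^{-1-m}$ for $n\ge2$, because $\sum_\Delta\sup_\Delta p_1<\infty$. Taking $R^{1+m}=2Ce^v$ shows that $D(v)\le\kappa v+C$.

Conversely, fix $q\in(1/(1+\kappa),1)$. For a finite measure $\chi$, put $[\chi]=\sum_\Delta\chi(\Delta)^q$. This quantity is subadditive, and $[\chi*\chi']\le C[\chi][\chi']$. It is finite for the restriction of $\nu$ to $\{|z|\ge1\}$, and hence for the corresponding compound Poisson law. The remaining part of $Z_1$ has exponential tails. Therefore $\int p_1^q\,dx\le[p_1dx]<\infty$, and $J_n:=\int p_n^q\,dx\le Cn^{d/\alpha}$ by scaling.

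Let $A=\{p_n^q>J_ne^{-v}\}$. Then $|A|\le e^v$ and $\Pp_0(Z_n\notin A)\le J_n^{1/q}e^{-v(1-q)/q}$. Taking $n=D(v)$ gives $\liminf D(v)/v\ge(1-q)/q$. Now let $q\downarrow1/(1+\kappa)$.
\end{proof}

\subsection{Isotropic stable processes with drift}

\begin{proof}[Proof of Theorem $\ref{T3}$]
All non-trivial exponential moments are infinite, so \eqref{e:sub} holds. The drift does not change $D$, and hence $D(v)\sim\alpha v/d$. It remains to show that
\begin{equation}\label{e:drift}
\Lambda(v)\asymp\Big(\frac{\log v}v\Big)^{\alpha/(d-1+\alpha)},\qquad\text{and}\qquad\Lambda(v)\sim b\rho(\alpha-1)\frac{\log v}v\quad\text{if }d=1.
\end{equation}

\emph{Upper bounds.} Let $r=w^\alpha\log w$. Take $h=0$ on the $3w$-neighborhood of the segment $[0,bre_1]$ and $h=\rho$ elsewhere, so that $I(h)\asymp rw^{d-1}$. Start in $B(0,1)$. With probability at least $e^{-Cr/w^\alpha}$, the stable part moves by at most $w$ up to time $r$. The process then returns to $B(0,1)$ in one unit of time with weight at least $cr^{-d-\alpha}$. Iteration gives $\lambda(\varphi*h)\le Cw^{-\alpha}$, which is the first upper bound.

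For $d=1$, take $h=0$ on $[0,r]$ with $r=v/\rho$. Start at $x\in[\e r,3\e r]$ and run for time $\tau=(1-5\e)r/b$. Require exactly one jump of modulus greater than $\e r/4$. It should occur in the last $\e r/(4b)$ units of time and lie within $\e r/4$ of $2\e r-x-b\tau$. Require also that the small-jump part stay within $\e r/4$ of $0$. This event has probability at least $c_\e r^{1-\alpha}$. On it, the path meets no potential and ends in $[\e r,3\e r]$. Hence $\Lambda(v)\le((\alpha-1)\log r+C_\e)/\tau$.

\emph{Lower bounds.} Take $W=\varphi*h$ with $I(h)\le v$ and $\lambda=\lambda(W)\sim\Lambda(v)$, and let $\tP$ and $\mu$ be as in Lemma \ref{L:gs}. The set $E=\{W<\sqrt\lambda\}$ satisfies $\mu(E)\to1$, and $|E|\le(1+o(1))v/\rho$ by \eqref{e:vol}.

We first bound the mass of a slab of width $\ell\asymp1/\lambda$. Let $f$ be smooth and non-decreasing, with $f'$ compactly supported, $f'\ge1$ on $[0,1]$ and $\int f'\le1+\e$. For $y\in\R$, put
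$$A=(1-2\e)(\alpha-1)\log(1/\lambda),\qquad F(x)=\exp\big(-Af((x_1-y)/\ell)\big).$$
The stable part of the generator contributes at most $C_\e A^2e^{(1+\e)A}\ell^{-\alpha}=o(\lambda)$ to $LF/F$. The entropy inequality, applied to the logarithm of the mean-one variable $F(Z_1)F(Z_0)^{-1}\exp(-\int_0^1(LF/F)(Z_r)\,dr)$, gives $-\int(LF/F)\mu\,dx\le\lambda$. Therefore, uniformly in $y$,
\begin{equation}\label{e:slab}
\mu(\{y\le x_1\le y+\ell\})\le(1+o(1))\frac{\lambda\ell}{bA}.
\end{equation}

Let $s=\e^2/\lambda$, and let $\bar p$ be the average of $p_u$ over $u\in[s,2s]$. By stationarity and Pinsker's inequality, $(\mu*\bar p)(E)\ge\mu(E)-\e$. Now $\bar p$ is the density of $bue_1+u^{1/\alpha}X_1$, with $u$ uniform on $[s,2s]$. Discard an event of probability $\e$ so that the first coordinate $z$ of $X_1$ is bounded. Then $u\mapsto bu+u^{1/\alpha}z$ has derivative $b+o(1)$. The remaining part of $\bar p$ is thus supported in a slab of width $\ell\sim bs$, and is bounded by $(1+o(1))C_d\ell^{-1}s^{-(d-1)/\alpha}$, where $C_1=1$. By \eqref{e:slab}, for large $v$,
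$$1-3\e\le\frac v\rho\,C_d\,s^{-(d-1)/\alpha}\frac\lambda{bA}.$$
The upper bounds show that $\log(1/\lambda)\ge c\log v$, and that $\log(1/\lambda)\ge(1-o(1))\log v$ if $d=1$. This gives both lower bounds in \eqref{e:drift}.
\end{proof}

\section{Appendix}

\subsection{Proof of Proposition \ref{P:trunc}}
We start from a nearly optimal clearing for $\varphi_\delta$ and empty its core completely. We then reroute the excursions from the core through a small set of empty corridors.

Fix $\delta$ and a small $\e$. Constants $C,c$ may depend on $\delta$ but not on $\e$, while $C_1,C_2$ may depend on both. Choose $h$ with $I(h)\le v$ such that $W=\varphi_\delta*h$ satisfies $\lambda:=\lambda(W)\le(1+\e)\Lambda_\delta(v)$. Let $\tP$ and $\mu$ be as in Lemma \ref{L:gs}, with $\tP$ extended to two-sided time. Let $\mathsf h(x)$ be the relative entropy of $\tP_x$ with respect to $\Pp_x$ on $[0,1]$. Then $\int\mathsf h\mu\,dx\le\lambda$.

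\medskip
\emph{Step 1: the core.} Choose $R_0$ such that $\varphi=\varphi_\delta$ outside $B(0,R_0)$, and write $A^+=A^{+R_0}$. Call a cell \emph{empty} if $\int_{\Delta^+}h\le\eta$, where $\eta\le\rho/2$. There are at most $Cv$ empty cells. Setting $h=0$ on $\Delta^+$ increases $I$ by $\int_{\Delta^+}h\log(e\rho/h)$. This is always bounded, and for empty cells it tends to $0$ with $\eta$. By the Harnack inequality,
$$\lambda\ge\int W\mu\,dx\ge c\int h\mu\,dx\ge c\sum_\Delta\mu(\Delta)\int_{\Delta^+}h\,dx.$$
So the non-empty cells have total $\mu$-mass at most $C\lambda/\eta$.

Let $\U$ be the union of the cells with $\mu(\Delta)\ge k\lambda/v$. It contains at most $Cv/(\eta k)$ non-empty cells. Choosing $\eta$ small and then $k$ large, we obtain
\begin{equation}\label{e:core}
I(h\I_{(\U^+)^c})\le(1+\e)v,\qquad|\U|\le C_1v,\qquad\mu(\U^c)\le C_1\lambda,\qquad\sup_{\U^c}\mu\le C_1\lambda/v.
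\end{equation}
Moreover, $\varphi*(h\I_{(\U^+)^c})\le W$ on $\U$.

\medskip
\emph{Step 2: long stays in the core are seldom interrupted.} Let $\tau=\min\{n\ge1:Z_n\notin\U\}$. The entropy inequality and the chain rule, applied to $\tau\wedge n$ with $n\to\infty$, give
$$\tE_x\log\tau\le\tE_x\sum_{0\le n<\tau}\mathsf h(Z_n)+\log\Ee_x\tau.$$
Recall Kac's inequality: if $\chi$ is an invariant measure of a Markov chain and $f\ge0$, then the mean of $\sum_{0\le n<\tau}f(Z_n)$, integrated over $\U^c$ against $\chi$, is at most $\int f\,d\chi$. Applied to $\tP$, it bounds the $\mu$-integral over $\U^c$ of the first term by $\lambda$. Applied to $\Pp$ with Lebesgue measure and $f=\I_\U$, it gives $\int_{\U^c}(\Ee_x\tau-1)\,dx\le|\U|$. Put $\beta(T)=\tP(Z_0\notin\U,\ \tau>T)$. From \eqref{e:core} and $\log y\le y-1$, we conclude that
\begin{equation}\label{e:kac}
\sum_{T\ge1}\beta(T)\log(1+1/T)=\tE[\log\tau;Z_0\notin\U]\le C_2\lambda.
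\end{equation}

Set $K=\lceil4/(\gamma\e^2)\rceil$ and $K'=d(K+3)$. Fix a large $T_0$, depending on $\e$ and $\delta$. Since $\sum1/(T\log T)=\infty$, \eqref{e:kac} provides $T_1$, independent of $v$, and an integer $T\in[T_0,T_1]$ such that
\begin{equation}\label{e:beta}
\beta(T)\le\frac{\e^2\lambda}{4K'\log T}.
\end{equation}

\medskip
\emph{Step 3: typical paths.} By \emph{step $n$} we mean the piece of path on $[n,n+1]$. It is \emph{active} if $Z_m\notin\U$ for some integer $m\in(n-T,n]$. It is \emph{long} if $\sup_{r\le1}|Z_{n+r}-Z_n|>R:=T^K$, and \emph{short} otherwise. A \emph{run} is a maximal sequence of consecutive active steps. Each run starts outside $\U$ and ends in $\U$. Under $\tP$, the following estimates hold for each step.
\begin{itemize}
\item[(a)] It is active with probability at most $C_1T\lambda$, by \eqref{e:core}.
\item[(b)] It starts a run with probability $\beta(T)$, by stationarity.
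\item[(c)] It is active and long with probability at most $\e^2\lambda/\log T$. Indeed, the entropy inequality and \eqref{e:basic} give $\frac\gamma2(\log R)\,\tP_x(\text{step $0$ is long})\le\mathsf h(x)+CR^{-\gamma/2}$. Activity is determined by the past. By (a), the mean of the right side over the event of activity is at most $2\lambda$.
\item[(d)] The time it spends in $\U^c$, counted only if the step is inactive, has mean at most $C\beta(T)$. Indeed, suppose that step $0$ is inactive and $Z_r\notin\U$ for a given $r\in[0,1]$. By \eqref{e:basic} and the Harnack inequality, $Z_2$ lies in the same cell as $Z_r$ with conditional probability at least $c$. In that case a run starts at time $1$ or $2$.
\end{itemize}
Put $N=\lfloor vT^{-K'}/\lambda\rfloor$ and $\mathcal L=\lambda N$, and set
$$n_0=\frac{C_1T\mathcal L}\e,\qquad n_1=\frac{\e\mathcal L}{4K'\log T},\qquad n_2=\frac{\e\mathcal L}{\log T}.$$
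For paths on $[0,N]$, we define activity with the convention that $Z_m\in\U$ for $m<0$. Let $G$ be the set of such paths for which steps $0$ and $N$ are inactive, there are at most $n_0$ active steps, $n_1$ runs and $n_2$ long active steps, and the inactive steps spend time at most $Cn_1$ in $\U^c$. By (a)--(d), \eqref{e:beta} and Markov's inequality, $\tP(G)\ge1-5\e$ for large $v$.

By Lemma \ref{L:gs}, the relative entropy of $\tP$ with respect to the sub-probability measure $\mathbb M=e^{-\int_0^NW(Z_r)dr}\,\Pp_\mu$ equals $\mathcal L$. Hence $\mathcal L\ge-\tP(G)\log\mathbb M(G)-\log2$. So there is $x$ with
\begin{equation}\label{e:G}
\Ee_x\big[e^{-\int_0^NW(Z_r)dr};G\big]\ge e^{-(1+C\e)\mathcal L}.
\end{equation}

\medskip
\emph{Step 4: rearrangement.} Given a path in $G$, permute the increments within each run so that the long steps come first, keeping the relative order within each type. This preserves the endpoints of the runs and leaves all inactive steps in place.

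Number the active steps consecutively. The \emph{code} of the path records which of them are long and which end a run. There are at most $(en_0/n_2)^{2n_2}\le T^{4n_2}=e^{4\e\mathcal L}$ codes.

For a fixed code, the rearrangement is injective. The old and new paths agree up to the first integer time at which they are outside $\U$. The first run starts there, and the code gives its length and the permutation to be undone. We then repeat this from the end of the run. The rearrangement is piecewise a permutation of independent, identically distributed increments. It therefore maps the paths with a given code onto their image in a $\Pp_x$-preserving way.

\medskip
\emph{Step 5: corridors.} In each rearranged run, the short steps form a path ending in $\U$. Mark the cell of its endpoint and, going backwards, the cell reached after every $T^2$ short steps. There are at most $n_1+n_0/T^2\le2n_1$ marks in all. Let $S$ be the $3RT^2$-neighborhood of the marked cells. It contains the $RT^2$-neighborhood of all rearranged short active steps, and
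$$|S|\le Cn_1T^{d(K+2)}\le\e v/\rho.$$

We count the possible sets $S$. The multiset of end cells has at most $n_1$ elements, chosen among at most $C_1v$ cells. Since $v/n_1\le T^{K'+1}$, there are at most $T^{2K'n_1}$ choices. Given this multiset, the marks are described by a word of length at most $2n_1$. Each letter is either a lattice displacement of norm at most $2RT^2$ or an instruction to pass to the next end cell. There are at most $T^{2K'n_1}$ such words. So $S$ takes at most $T^{4K'n_1}=e^{\e\mathcal L}$ values.

Put $h_S=h\I_{(\U^+\cup S)^c}$ and $W_S=\varphi*h_S$, so that $I(h_S)\le(1+2\e)v$. We have $W_S\le M$ everywhere, $W_S\le W$ on $\U$, and $W_S\le CR^{-\gamma}$ along the rearranged short active steps. Thus the integral of $W_S$ along the new path exceeds the integral of $W$ along the old path by at most
$$CMn_1+Mn_2+Cn_0R^{-\gamma}\le C\e\mathcal L.$$
Choosing the code and the set $S$ that contribute most to \eqref{e:G}, we obtain a deterministic $S$ with
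$$P_N^{W_S}1(x)\ge e^{-(1+C'\e)\mathcal L},$$
where $C'$ does not depend on $\e$.

Let $\theta=(1+2C'\e)\lambda$. If $\theta\le(1-2\e)\lambda(W_S)$, then Lemma \ref{L:pre} bounds the left side by $e^{-(1+2C'\e)\mathcal L+o(v)}$. This is impossible for large $v$, because $\mathcal L\ge vT_1^{-K'}/2$. Consequently
$$\Lambda((1+2\e)v)\le\lambda(W_S)\le\frac{(1+2C'\e)(1+\e)}{1-2\e}\,\Lambda_\delta(v).$$
Since $\e$ is arbitrary, the proposition follows.\qed

\end{document}
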